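\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\env}{env}

\title{\bf The connectivity of the tropical Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The link of the tropical Grassmannian $\G_{2,n}$ is a bouquet of
$(n-4)$-spheres. We study how highly connected the link of $\G_{d,n}$ is
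for arbitrary $d\le n/2$. Its connectivity is at least $2(n-1)/(d+1)-3$,
and it is simply connected for $n\ge 9$. This holds in every
characteristic, and also for the Dressian. In characteristic zero and for
$d\ge12$, the link has rational homology in a degree at most
$8n/(d-3)+d^{O(1)}$. Thus, when $d$ is below a fixed power of $n$, the
connectivity has the exact order $n/d$, although the dimension has order $nd$.
\end{abstract}

\section{Introduction}

Let $\kk$ be an algebraically closed field, and let $K$ be the field of
Hahn series over $\kk$ with real exponents. Consider the
$d\times n$-matrices over $K$ whose maximal minors $p_I$ are all non-zero.
The vectors $(\val p_I)$ form a fan $\G_{d,n}$ in $\rr^{\binom nd}$, the
\emph{tropical Grassmannian} of Speyer and Sturmfels \cite{SS}. It is
invariant under translation by the space $\Lambda$ of all vectors
$(\sum_{i\in I}a_i)_I$. As in \cite{SS}, we write $\G''_{d,n}$ for the
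quotient by $\Lambda$, and $\G'''_{d,n}$ for the link of the origin in that
quotient. The link is a polyhedral complex of dimension $nd-n-d^2$.
By duality we may assume $2\le d\le n/2$. The larger fan of all real-valued
valuated matroids of rank $d$ on $[n]$ is the \emph{Dressian} \cite{HJJS}.
Its link is defined in the same way.

The first main theorem of \cite{SS} identifies $\G'''_{2,n}$ with the space
of phylogenetic trees. This space is homotopy equivalent to a bouquet of
spheres of top dimension \cite{RW,V}. Beyond $d=2$, the homology is known
to be concentrated in top degree for $\G'''_{3,6}$ \cite{SS}, for
$\G'''_{3,7}$ in characteristic other than two \cite{HJJS}, and rationally
for $\G'''_{3,8}$ over $\cc$ \cite{KL}. Hacking \cite{Hac} proved such a
rational vanishing theorem for all varieties whose initial degenerations
are smooth and connected. Corey and Luber \cite{CL1,CL2} showed that both
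hypotheses fail for Grassmannians in general. Hiatt, Simpson, Wang and Wu
\cite{HSWW} constructed a threefold whose tropical link is not a bouquet
of $2$-spheres. The higher connectivity proved by Maclagan and Yu \cite{MY}
concerns the adjacency of facets, and not homotopy groups.

This paper is about the largest integer $\kappa(d,n)$ for which
$\G'''_{d,n}$ is $\kappa(d,n)$-connected. The space of trees has
$\kappa(2,n)=n-5$, and the cases above suggest that $\kappa(d,n)$ grows
like $(d-1)n$. We show that the rate of growth is instead of order $1/d$.

Section 2 collects some tools, and Section 3 states the results. In
Section 4 we prove the lower bound by means of separating systems of sets.
The upper bound takes up Sections 5--7. There we construct a point near
which the tropical Grassmannian is a union of two cones that meet in small
dimension, and a cycle that passes from one cone to the other.

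\section{Generic vectors and block matrices}

Let $X$ be a closed subvariety of a torus over $\kk$. Its tropical variety
$\T(X)=\val X(K)$ is a closed fan. Every point of an initial degeneration
${\rm in}_w X$ is the vector of leading coefficients of a point of $X(K)$
with valuation $w$. Near $w$, the fan $\T(X)$ agrees with
$w+\T({\rm in}_wX)$. See \cite[\S\S 3.2--3.3]{MS} for these facts.

Rado's theorem \cite{Rado} says that generic vectors $x_i\in W_i$ are
independent modulo a subspace $Z$ if and only if
$\dim(Z+\sum_{i\in S}W_i)\ge\dim Z+|S|$ for all $S$. We need the following
special case.

\begin{lemma}\label{rado}
Let $W_1,W_2,\ldots$ be subspaces of $\kk^d$, any two of which span $\kk^d$.
Choose $j_i$ generic vectors in $W_i$, where $\dim Z+\sum j_i\le d$. These
vectors are independent modulo $Z$ if and only if
$\dim(Z+W_i)\ge\dim Z+j_i$ for every $i$.
\end{lemma}

Let $\M_{a,b}$ be the fan of valuations of all minors, of all sizes, of the
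$a\times b$-matrices over $K$ with no vanishing minor. Appending an identity
matrix shows that $\M_{d,n-d}\simeq\G''_{d,n}\times\rr^{n-1}$. Hence, for
any coefficient field $\ff$,
\begin{equation}\label{shift}
H^{n+i}_c(\M_{d,n-d};\ff)\quad\simeq\quad\widetilde H^{i}(\G'''_{d,n};\ff).
\end{equation}
Let $h_\ff(a,b)$ be the lowest degree in which $H^*_c(\M_{a,b};\ff)$ is
non-zero.

\begin{prop}\label{blocks}
If $a=\sum a_i$ and $b=\sum b_j$ then
$h_\ff(a,b)\le\sum_{i,j}h_\ff(a_i,b_j)$. In particular,
$h_\ff(a,b)\le ab$.
\end{prop}

\begin{proof}
Cut the matrix into blocks. Let $\pi$ be the projection of $\M_{a,b}$ to the
product $P=\prod\M_{a_i,b_j}$. By Laplace expansion, every minor of the
matrix is a signed sum of products of minors of the blocks. We rescale the
rows and columns of each block, independently of the other blocks. This
multiplies distinct terms of such a sum by distinct monomials. For generic
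scalars in $\kk^*$ no leading terms cancel. Taking the minimum over the terms
therefore defines a continuous section $\iota$ of $\pi$. It is a closed
embedding.

Scalars in $K^*$ act on $P$ by translations, and these act trivially on
$H^*_c(P)$. Any class in $H^*_c(P)$ comes from a bounded open set $U$.
After a large generic translation, each of the minima above is attained only
once on $U$. Then $\iota(U)=\pi^{-1}(U)$ is open in $\M_{a,b}$, and
extension by zero lifts our class to $\M_{a,b}$. So $\iota^*$ is surjective.
Now use the K\"unneth formula and $\M_{1,1}=\rr$.
\end{proof}

\section{Results on the connectivity}

A set \emph{separates} $i$ and $j$ if it contains exactly one of them. Let
$s(d,n)$ be the least number of $d$-subsets of $[n]$ which together separate
all pairs. If $s$ sets do so, then at most one element lies in none of them
and at most $s$ elements lie in exactly one. Counting incidences gives the
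first of the bounds
\[
s(d,n)\,\ge\,\frac{2(n-1)}{d+1},\qquad s(d,n)\,\ge\,\log_2n,\qquad
s(d,n)\,\ge\,\frac nd\cdot\frac{\log n}{\log(en/d)}.
\]
The second is clear, and the third is due to Katona \cite{Kat}.

\begin{thm}\label{lower}
Let $2\le d\le n/2$. In every characteristic, the complex $\G'''_{d,n}$ is
$(s(d,n)-3)$-connected. The same holds for the link of the Dressian.
In particular, both are simply connected for $n\ge9$.
\end{thm}

Thus each fixed homotopy group vanishes for all but finitely many pairs
$(d,n)$. The next theorem shows that the decay of this bound with $d$ is a
true feature of the tropical Grassmannian.

\begin{thm}\label{upper}
There is an absolute constant $C$ with the following property. If $\kk$ has
characteristic zero and $12\le d\le n/2$, then
$\widetilde H_i(\G'''_{d,n};\qq)\ne0$ for some
\[
i\quad\le\quad\frac{8n}{d-3}\,+\,d^{\,C}.
\]
\end{thm}

We may take $C$ to be a large integer. The two theorems combine as follows.

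\begin{cor}\label{rate}
In characteristic zero, $\kappa(d,n)=\Theta(n/d)$ uniformly for
$2\le d\le n^{1/(C+1)}$. For each $d$ the limit
$c_d=\lim_{n\to\infty}\kappa(d,n)/n$ exists, and
\[
\frac{2}{d+1}\quad\le\quad c_d\quad\le\quad\frac{8}{d-3}
\qquad\hbox{for } d\ge12.
\]
\end{cor}

\begin{proof}
For $d<12$, the upper bound in the first statement follows from
$h_\qq(a,b)\le ab$. It remains to show that the limit exists. For $n\ge9$,
Theorem \ref{lower}, the Hurewicz theorem and (\ref{shift}) give
$\kappa(d,n)=\min_\ff h_\ff(d,n-d)-n-1$. By Proposition \ref{blocks} we have
$h_\ff(d,b)\le (b/b_0)\,h_\ff(d,b_0)+db_0$ for every $b_0$. Hence
$\min_\ff h_\ff(d,b)/b$ converges to $\inf_{\ff,b_0}h_\ff(d,b_0)/b_0$.
\end{proof}

\begin{ex}
$(d=100)$ The complex $\G'''_{100,n}$ has dimension $99n-10000$. For large
$n$, its first non-zero homotopy group lies in a degree between $0.019\,n$
and $0.083\,n$. It is far less connected than the space of trees on $n$
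leaves.
\end{ex}

Without any restriction on $d$ we obtain a power saving over the dimension.

\begin{cor}\label{alld}
In characteristic zero, $\kappa(d,n)=O(n\,d^{\,1-1/(C+1)})$ for all
$2\le d\le n/2$. As $n\to\infty$, the ratio of $\kappa(d,n)$ to
$\dim\G'''_{d,n}$ tends to zero if and only if $d\to\infty$.
\end{cor}

\begin{proof}
Put $b=n-d$, $d_0=\lfloor d^{1/(C+1)}\rfloor$ and $b_0=d_0^C$. We may assume
$d_0\ge12$. Theorem \ref{upper} gives $h_\qq(d_0,b_0)=O(b_0)$. We tile a
$d\times b$-matrix by $d_0\times b_0$-blocks, leaving at most $d_0b+b_0d$
entries uncovered. Proposition \ref{blocks} gives $h_\qq(d,b)=O(db/d_0)$.
For bounded $d$, the ratio stays away from zero by Theorem~\ref{lower}.
\end{proof}

These results do not determine $c_d$ for any $d\ge3$. For $d=2$, Theorem
\ref{lower} gives only $c_2\ge2/3$, while $c_2=1$. We also leave open whether
$\kappa(d,n)$ has the order of $s(d,n)$ in the entire range $d\le n/2$.
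Theorems \ref{lower} and \ref{upper} are proved in Sections 4 and 7.

\section{Separating systems}

In this section $\G$ denotes either $\G_{d,n}$ or the Dressian. Let $w$ be a
valuated matroid of rank $d$ on a set $E$, with values in
$\rr\cup\{\infty\}$. For a matrix $u\in(\rr\cup\{\infty\})^{E'\times E}$ and
a $d$-subset $I$ of $E'$ we put
\[
(u*w)_I\quad=\quad\min_{\pi:I\hookrightarrow E}
\Bigl(w_{\pi(I)}+\sum_{i\in I}u_{i\pi(i)}\Bigr).
\]
This is induction through a weighted bipartite graph. The result is a
valuated matroid unless it is identically $\infty$ \cite[\S5.2]{Mur}. If $w$
is realized by vectors $a_j$, then $u*w$ is realized by the vectors
$\sum_jc_{ij}a_j$, where $c_{ij}$ has valuation $u_{ij}$ and a generic leading
coefficient. For $A\subseteq[n]$, let $\chi_A$ be the vector whose $I$-th
coordinate is $1$ if $I$ meets $A$, and $0$ otherwise.

\begin{lemma}\label{cluster}
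If $w\in\G$ is invariant under the permutations of $A$, then
$w-x\chi_A\in\G$ for all $x\ge0$.
\end{lemma}

\begin{proof}
We induce twice, with $u_{ii}=0$ for $i\in[n]$ and all unspecified entries
equal to $\infty$. First adjoin an element $0$, using $u_{0j}=0$ for $j\in A$.
By symmetry, the result takes the value $w_I$ on $I-i+0$ for each
$i\in I\cap A$. Then return to $[n]$, using $u_{i0}=-x$ for $i\in A$.
\end{proof}

Let $\Delta$ be the simplex whose vertices are the $d$-subsets of $[n]$. For a
point $\lambda\in\Delta$ we define
\[
\rho_{ij}(\lambda)\quad=\quad
\max\{\lambda_I: I\hbox{ separates $i$ and $j$}\}\,/\,\max_I\lambda_I,
\]
with $\rho_{ii}=0$. Then $\rho_{ik}\le\max(\rho_{ij},\rho_{jk})$. So for each
$x\ge0$ the relation $\rho_{ij}\le x$ defines a partition $P_x(\lambda)$ of
$[n]$. The vector
\[
c(\lambda)\quad=\quad-\int_0^{1/2}\sum_{A\in P_x(\lambda)}\chi_A\,dx
\]
depends continuously on $\lambda$. Let $\Delta'$ be the skeleton of $\Delta$
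of dimension $s(d,n)-2$.

\begin{lemma}\label{nontrivial}
Let $\lambda\in\Delta'$, and let $w\in\G$ be invariant under the permutations
of each class of $P_{1/2}(\lambda)$. Then
$w+x\,c(\lambda)\in\G\setminus\Lambda$ for all $x>0$.
\end{lemma}

\begin{proof}
Any two of the classes which occur in $c(\lambda)$ are nested or disjoint.
Applying Lemma \ref{cluster} to them, the largest first, shows that our vector
lies in $\G$.

The support of $\lambda$ has fewer than $s(d,n)$ members, so $\rho_{ij}=0$ for
some $i\ne j$. Let $A$ be the class of $i$ in $P_{1/2}(\lambda)$. If
$\lambda_I$ is maximal, then $A$ lies in $I$ or in its complement. Hence there
is a $d$-set $S\cup\{k,l\}$ disjoint from $A$. The linear form
\[
D(w)\quad=\quad w_{Sij}+w_{Skl}-w_{Sik}-w_{Sjl}
\]
vanishes on $\Lambda$. Since $w$ is symmetric in $i$ and $j$, the three-term
Pl\"ucker relation gives $D(w)\ge0$. Each class $A'$ in $c(\lambda)$ is
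contained in $A$ or disjoint from $A$, and it contains both or neither of $i$
and $j$. In every case $D(-\chi_{A'})\ge0$, and the value is $1$ if
$i,j\in A'$. Therefore $D(w+x\,c(\lambda))\ge x/2$.
\end{proof}

\noindent{\sl Proof of Theorem \ref{lower}: }
The link is homotopy equivalent to $\G\setminus\Lambda$. Consider a map
$w:S^k\to\G\setminus\Lambda$ with $k\le s(d,n)-3$. By Lemma \ref{nontrivial},
$c$ maps $\Delta'$ to $\G\setminus\Lambda$. Since $\Delta'$ is $k$-connected,
it suffices to deform $w$ into a map which factors through $c$.

We first normalize $w$. Let $\env(w)$ be the largest average coordinate of a
vector $\ell\in\Lambda$ with $\ell\le w$. This is a continuous and monotone
function. Consider the open set
\[
\mathcal U\quad=\quad\bigl\{\,w:\ \env(w)<1\ \hbox{ and }\ w_I>-1
\hbox{ for all }I\,\bigr\}.
\]
Call $I$ a \emph{witness} for $w$ if $w_I>2\binom nd$. A vector in
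$\mathcal U\cap\Lambda$ has average coordinate less than $1$, so it has no
witness. We dilate our map until its image has distance more than
$2\binom nd$ from $\Lambda$ in the maximum norm. For each $w$, the set of
$\ell\in\Lambda$ with $w-\ell\in\mathcal U$ is non-empty and convex. Using a
partition of unity, we translate the map along $\Lambda$ into $\mathcal U$.
Now every point in its image has a witness. Triangulate $S^k$ so finely that
the star of each vertex has a common witness. This defines a simplicial map
$\lambda:S^k\to\Delta'$ such that $I$ is a witness for $w(p)$ whenever
$\lambda_I(p)>0$.

Let $\psi:[0,1]\to[0,\infty]$ be continuous, with $\psi=0$ on $[0,1/2]$ and
$\psi(1)=\infty$. For $x\in[0,\infty]$, let $u^x$ be the $n\times n$-matrix
with zero diagonal and off-diagonal entries $x+\psi(\rho_{ij}(\lambda))$. Then
$u^x*w$ is a homotopy in $\G$ from $w=u^\infty*w$ to $w'=u^0*w$. It increases
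no coordinate, and it preserves the smallest value of a coordinate, so it
stays in $\mathcal U$. If $\lambda_I$ is maximal, then $u^x_{ij}=\infty$ for
$i\in I$ and $j\notin I$, so the coordinate $w_I$ does not change. Hence $I$
remains a witness, and the homotopy avoids $\Lambda$.

If $\rho_{ij}\le1/2$, then rows $i$ and $j$ of $u^0$ are equal, so $w'$ is
symmetric in $i$ and $j$. By Lemma \ref{nontrivial}, the line segments from
$w'$ to $w'+c(\lambda)$ and from there to $c(\lambda)$ lie in
$\G\setminus\Lambda$. This is the desired deformation. \qed

\section{Curves through a grid of points}

From now on $\kk=\cc$, $V=\cc^d$ and $d\ge12$. This suffices for Theorem
\ref{upper}, since $\G_{d,n}$ depends only on the characteristic. We set
\[
m=\lfloor (d-1)/2\rfloor\ge5\qquad\hbox{and}\qquad r=d-m\ge7.
\]
In this section we design a system of determinants for $m^2$ moving points.
About half of them serve as local coordinates. The valuations of the others
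are controlled by only $4m+1$ of these coordinates. All choices in this
section are made over $\qq$.

Let $\Gamma=[m]\times[m]$. Its $m$ rows and $m$ columns are called
\emph{strips}. For each $i\in\Gamma$ we choose a curve
$Y_i(\tau)=\sum_{k=0}^{d+1}y_{ik}\tau^k$ in $V$ with generic coefficients. The
$y_{ik}$ are the \emph{jets}, and the $y_{i0}$ are the \emph{marks}. A set of
jets is \emph{initial} if it contains $y_{i,k-1}$ whenever it contains
$y_{ik}$ with $k>0$. When an $m$-subset $B\subset\Gamma$ is given, we write
$A(\tau)=\sum A_k\tau^k$ for the $d\times m$-matrix with columns $Y_i(\tau)$,
$i\in B$.

A \emph{test} on $B$ consists of a covector $u$, a vector $v\in\qq^B$, and an
$r$-dimensional subspace $W\subset V$, such that
\[
uA_0=0,\qquad uA_1v=0,\qquad W\subset\ker u,\qquad
W\cap\im A_0=\langle A_0v\rangle .
\]
It defines the function $f(z)=\det\bigl((z_i)_{i\in B},W\bigr)$ on $V^\Gamma$,
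which vanishes at the marks. We scale $f$ so that its differential there is
$\lambda(\eta)=\sum_{i\in B}v_i\,u(\eta_i)$. This is a linear form on the
tangent space $\bigoplus_iV/\langle y_{i0}\rangle$, and it kills the velocity
$y_1=(y_{i1})$. We use four kinds of tests. At first we specify only their
data $(u,v)$.

\begin{itemize}
\item Each strip $B$ has two \emph{anchors} $B'$ and $B''$. They have the same
generic $v$, and two generic covectors $u$ subject to the equations above.
\item The \emph{free tests} are generic tests on strips. They are chosen so
that their forms $\lambda_t$ and those of the anchors are a basis of
$y_1^\perp$.
\item For each free test $t$ there is a \emph{tied test} $\bar t$ on the same
strip $B$. It has the same $v$ as the anchors of $B$, and its $u$ is a generic
combination of theirs. Thus $\lambda_{\bar t}$ is a combination of
$\lambda_{B'}$ and $\lambda_{B''}$.
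\item The \emph{clock}, denoted $*$, is a generic test on the diagonal of
$\Gamma$.
\end{itemize}

\begin{lemma}\label{firstorder}
The free tests exist. If $\lambda_*=\sum_s\gamma_s\lambda_s$ is the expansion
in the above basis, then each strip carries a free test $s$ with
$\gamma_s\ne0$.
\end{lemma}

\begin{proof}
The forms of the anchors are independent, because at each $i\in\Gamma$ their
four covectors are. Suppose that $\eta$ is killed by all tests on strips. For
a strip $B$, the bilinear form $uA_1v$ on $(\im A_0)^\perp\times\cc^B$ is an
irreducible polynomial, and $\sum v_iu(\eta_i)$ vanishes on its zero set. So
there is a scalar $c_B$ with $\eta_i\equiv c_By_{i1}$ modulo $\im A_0$ for all
$i\in B$. The $2m-1$ marks in the row and column of $i$ are independent
together with $y_{i1}$. Hence these two strips have the same scalar $c$, and
$\eta_i\equiv c\,y_{i1}$ modulo $y_{i0}$. So $\eta=c\,y_1$, which proves the
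first claim.

Let $i$ be the diagonal element of a strip $B$. Consider the tangent vectors
which move only the point $i$, within the span of the marks of the other
strip through $i$. They form a space of dimension $m-1>2$. All tests on strips
other than $B$ vanish on it, while $\lambda_*$ restricts to a generic linear
form. That form is not a combination of $\lambda_{B'}$ and $\lambda_{B''}$.
\end{proof}

We fix one such free test on each strip and call it the \emph{leader}. For
each single test, the data $(u,v)$ and the jets of order at most one are
generic subject to $uA_0=0$ and $uA_1v=0$. The second equation can be solved
for any one of the values $u(y_{i1})$, $i\in B$, leaving everything else
generic. This has the following consequences. The covector $u$ is non-zero on
all $y_{i1}$ and on all marks outside $B$. The vector $A_0v$ is not in the
span of an initial set of at most $m$ jets of order at most one, unless that
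set consists of the marks of $B$. Finally,
\begin{equation}\label{partial}
\sum_{i\in S}v_i\,u(y_{i1})\ \ne\ 0\qquad\hbox{for }\ \emptyset\ne S\subsetneq B.
\end{equation}
Note also that no two tests have proportional covectors.

We next choose the subspaces $W_t$, and a generic basis in each. The marks and
these basis vectors form the \emph{template}. A \emph{test set} consists of
the $m$ marks of a test and the $r$ basis vectors of its subspace.

\begin{lemma}\label{contact}
Given generic jets, the subspaces $W_t$ can be chosen over $\qq$, each from
its own free parameters, so that the following holds.
\begin{itemize}
\item[(a)] The polynomial $f_t(Y(\tau))$ is divisible by $\tau^{d+1}$ for
$t\ne*$, and by $\tau^d$ for $t=*$. The coefficient of that power is one of
the free parameters.
\item[(b)] Take at most $d$ vectors, consisting of an initial set of jets and
of basis vectors of the $W_t$. They are independent unless they form a test set.
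\end{itemize}
\end{lemma}

\begin{proof}
Fix a test, and put $u_0=u$ and $p_0=A_0v$. We look for
$W=\ker(u_0,\ldots,u_{m-1})$, where all $u_j$ kill $p_0$ and the row vectors
$u_1A_0,\ldots,u_{m-1}A_0$ are independent. Up to a constant, $f(Y(\tau))$ is
the determinant with rows $u_jA(\tau)$. We first require that
\begin{equation}\label{left}
(u_0+\tau u_1+\tau^3u_2+\cdots+\tau^{2m-5}u_{m-2})\,A(\tau)
\ =\ \tau^{2m-3}\rho(\tau),\qquad \rho(0)v=0,
\end{equation}
for some polynomial row vector $\rho$. These equations can be read in two
ways. If the jets are given, then the coefficients of $\tau^{2j-1}$ and
$\tau^{2j}$ prescribe $u_jA_0$ and $u_jA_1$, and the coefficient of
$\tau^{2j+1}$, applied to $v$, prescribes $u_jA_2v$. These are $2m+1\le d$
independent conditions on $u_j$, so we can solve for $u_1,\ldots,u_{m-2}$ in
turn. If instead the covectors are given, with $u_1A_0=-u_0A_1$, then
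(\ref{left}) merely prescribes $u_0A_2,\ldots,u_0A_{2m-4}$ and $u_0A_{2m-3}v$
in terms of lower jets.

Keep $A_0$, $A_1$, $u_0$ and $v$ fixed. The second reading shows that the
solutions of (\ref{left}) form an irreducible variety, and that the vectors
$\rho(0),u_1A_0,\ldots,u_{m-2}A_0$ are generically independent. So there is a
power series $v(\tau)$ with $v(0)=v$ which is killed by $\rho(\tau)$ and by
$u_jA(\tau)$ for $j\le m-2$. The coefficients of
$A(\tau)v(\tau)=\sum p_k\tau^k$ lie in $W^+=\ker(u_0,\ldots,u_{m-2})$. This
space has dimension $r+1$, and it meets $\im A_0$ in a plane. We have
$p_1\equiv A_1v\not\equiv0$ modulo $\im A_0$. For $k\ge2$, adding vectors of
$W^+$ to the columns of $A_k$ preserves (\ref{left}) and $v(\tau)$, and it
moves $p_k$ freely in $W^+$. Since $r-1\ge6$, the vectors $p_1,\ldots,p_6$ are
generically independent modulo $\im A_0$.

Row and column operations turn our determinant into
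\[
\tau^{2m-3}\sum_k u_{m-1}(p_k)\,\tau^k
\]
times a unit which does not involve $u_{m-1}$. Fix the restriction of
$u_{m-1}$ to $W^+\cap\im A_0$, with kernel $\langle p_0\rangle$. Its values
on $p_1,\ldots,p_6$ are still arbitrary. Since $2m+3\ge d+1$, this proves (a).

For (b) we return to the second reading. The remaining vanishing conditions
in (a) prescribe the numbers $u_0A_kv$, again in terms of lower jets. Hence
all solutions for one test form an irreducible variety, in which $W$ is
arbitrary subject to the definition of a test, and each jet of order at least
two is constrained at most in its value under $u$. For two tests, these
prescriptions concern independent covectors. So the joint solutions again
form an irreducible variety, in which both subspaces are arbitrary. The
solutions built above fill non-empty open subsets of these varieties. We may
therefore check any open condition on one or two tests in the second reading.

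First, $W_t+W_{t'}=V$ for $t\ne t'$. This follows from Lemma \ref{rado},
because each space is spanned by one given vector and $r-1$ generic vectors of
its own hyperplane, and $2r-1\ge d$. Second, let $Z$ be an initial set of $m$
jets other than the marks of $B$. We claim that $Z$ is a basis of $V/W$. Let
$Z_0\subseteq Z$ consist of the jets of order at most one. Its span does not
contain $p_0$ and does not lie in $\ker u$. So $Z_0$ is independent modulo a
generic $W$. Each further jet ranges over at least a translate of $\ker u$,
and no proper subspace containing $Z_0$ contains such a translate. This
proves the claim. Every initial set $Z$ other than the marks of $B$ contains,
or is contained in, a set as in the claim, so
$\dim(\langle Z\rangle+W)=\min(d,|Z|+r)$. For the marks of $B$ this dimension
is $d-1$. Now (b) follows from Lemma~\ref{rado}.
\end{proof}

We now perturb the template. Its vectors are regarded as points in affine
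charts of $\mathbb P(V)$, and $\delta$ denotes their displacement. The $f_t$
become functions of $(z,\delta)$. The following linear forms in $\delta$ are
the \emph{control forms}: the differential of the determinant of each test
set, and, for each tied test with
$\lambda_t=c'\lambda_{B'}+c''\lambda_{B''}$, the differential $\ell_t$ of
$f_t-c'f_{B'}-c''f_{B''}$. They are non-zero, as one sees by moving a basis
vector of $W_t$.

Suppose that $\delta$ has coordinates in $K$, and that for some $\zeta>0$
\begin{equation}\label{zeta}
\val\delta\ \ge\ \zeta\qquad\hbox{and}\qquad
\val\ell(\delta)\ =\ \zeta\quad\hbox{for each control form $\ell$}.
\end{equation}
A \emph{group} is a family $z=(z_i)_{i\in\Gamma}$ of vectors over $K$ which
reduce to the marks. We write $\omega_t=\val f_t(z,\delta)$. The anchors, the
free tests and the clock are called \emph{primary}. Let $\theta$ be the
minimum of $\omega_t$ over all primary tests.

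\begin{lemma}\label{group}
There exist groups with any prescribed positive values $\omega_t$ on the
primary tests. Suppose that $\theta<\zeta$ and that the minimum $\theta$ is
attained only once, at the clock or at a leader. Then there is $\tau\in K$ of
valuation $\theta/d$ such that $\val(z_i-Y_i(\tau))\ge\theta$ for all $i$,
after rescaling the $z_i$ by units. Each tied test $t$ on $B$ satisfies
\begin{equation}\label{tie}
\omega_t\quad=\quad\min\bigl\{\omega_{B'},\ \omega_{B''},\ \zeta,\
(1+1/d)\,\theta\bigr\},
\end{equation}
provided this minimum is attained only once.
\end{lemma}

\begin{proof}
Extend the parameter $\tau$ of the curve $Y$ to a local function of $z$. Let
$f=(f_s)$ be the list of anchors and free tests. Then $(\tau,f,\delta)$ are
local coordinates, and the $\tau$-axis agrees with $Y$ modulo $\tau^{d+1}$.
For the clock and for a tied test $t$ we get expansions
\begin{align*}
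f_*&\ \equiv\ \gamma\tau^d+\sum_s\gamma_sf_s
 \qquad {\rm mod}\ \langle\tau^{d+1},\tau f,f^2,\delta\rangle,\\
f_t&\ \equiv\ c'f_{B'}+c''f_{B''}+\ell_t(\delta)
 +\beta_t\tau^{d+1}+\tau\sum_s\beta_{ts}f_s\\
 &\hspace{9em}{\rm mod}\ \langle\tau^{d+2},\tau^2f,\tau\delta,f^2,f\delta,\delta^2\rangle.
\end{align*}
By Lemma \ref{contact}(a), all $\beta_t$ are non-zero, and $\gamma$ is generic
with respect to the numbers $\beta_t$, $\beta_{ts}$ and $\gamma_s$. If $f$ and
$f_*$ are given values of positive valuation, then Weierstrass preparation
provides a solution $\tau$ of positive valuation. This proves the first claim.

If $\theta$ is attained at the clock, then $\gamma\tau^d$ has the same leading
term as $f_*$. If it is attained at a leader $s$, then $\gamma\tau^d$ has the
same leading term as $-\gamma_sf_s$. Either way $\val\tau=\theta/d$, and the
estimate for $z_i$ follows. In the two cases, the leading term of
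$f_t-c'f_{B'}-c''f_{B''}-\ell_t(\delta)$ is that of $\beta_t\tau^{d+1}$ and
that of $(\beta_{ts}-\beta_t\gamma_s/\gamma)\,\tau f_s$ respectively. Both have
valuation $(1+1/d)\theta$. This gives (\ref{tie}).
\end{proof}

\section{A configuration with four realizations}

We list the template cyclically as $a_1,\ldots,a_M$, with no two marks next
to each other. This list has \emph{type 1}. Interchanging the bases of $W_t$
and $W_{\bar t}$, for all free tests $t$, gives the list of \emph{type 2}. So
the positions of the free tests of one type hold the tied tests of the other.
Our aim is a system of incidences whose only solutions are copies of these two
lists. The construction has two classical ingredients. The first is a closed
chain of perspectivities, as in the Cramer--Castillon problem. The second is
von Staudt's arithmetic with a ruler, which also underlies Mn\"ev's
universality theorem \cite{Mnev}.

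Choose generic matrices $g_1,g_2\in{\rm GL}_d(\qq(\sqrt{-1}))$, and apply
$g_\sigma$ to the list of type $\sigma$ and to the jets. Together with their
complex conjugates, we get four lists $(a^\sigma_j)_j$, for
$\sigma=1,2,3,4$. We call them the \emph{sheets}. For each $j$ modulo $M$, the
four vectors $a_j^\sigma$ span a space $E_j$ which is defined over $\qq$. We
make the following generic choices over $\qq$:
\begin{itemize}
\item an isomorphism $\mu_j:E_j\to E_{j+1}$ of the form
$a_j^\sigma\mapsto\mu_j^\sigma a_{j+1}^\sigma$;
\item hyperplanes $H_{j1},\ldots,H_{j,d-4}$ containing $E_j$;
\item for $l=1,2,3$, a subspace $C_{jl}=\ker\phi_{jl}\cap\ker\psi_{jl}$. Both
covectors vanish on $x-\mu_jx$ for all $x\in E_j$, and $\phi_{jl}$ agrees on
$E_j$ with a fixed equation $\phi_j$ of $H_{j+1,1}$;
\item a basis of each $H_{jl}$ and of each $C_{jl}$.
\end{itemize}
These basis vectors are the \emph{constants}. The choices are Zariski dense in
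an irreducible complex variety on which all $g_\sigma$ and all $\mu_j^\sigma$
are independent. So we may treat them as independent when checking an open
condition. For unknown points $b_1,\ldots,b_M$ we have the $(d-1)M$
\emph{switch minors}
\[
\det(b_j,H_{jl})\qquad\hbox{and}\qquad\det(b_j,b_{j+1},C_{jl}).
\]
Their sets of $d$ columns are the \emph{switch sets}. A \emph{family} in a
sheet is a set of constants, template vectors and jets of that sheet, in which
the jets form an initial set.

\begin{lemma}\label{switch}
\begin{itemize}
\item[(a)] The common zeros of the switch minors with $b_j\notin H_{j+1,1}$
for all $j$ are the four sheets. The Jacobian is invertible at each of them.
\item[(b)] If a tangent vector at a sheet changes exactly one switch minor,
then every control form is non-zero on it.
\item[(c)] A family of at most $d$ vectors is independent, unless it is a
test set or a switch set.
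\item[(d)] If a family has at most $d-2$ vectors, not all of them constants,
then its span is not defined over $\rr$.
\end{itemize}
\end{lemma}

\begin{proof}
The minors of the first kind say that $b_j\in E_j$. Put
$b'=\mu_j^{-1}b_{j+1}$. The minors of the second kind say that
$\phi_j(b_j)\psi_{jl}(b')=\psi_{jl}(b_j)\phi_j(b')$ for $l=1,2,3$. Since
$\phi_j(b_j)\ne0$, this means that $b'$ is proportional to $b_j$. So $b_1$ is
an eigenvector of $\mu_M\cdots\mu_1$, whose four eigenvalues are distinct.
This gives the four sheets.

Fix a sheet $\sigma$, and put $\nu_j^\rho=\mu_j^\rho/\mu_j^\sigma$ for
$\rho\ne\sigma$. A tangent vector which preserves the minors of the first kind
has the form $b_j=a_j^\sigma+\sum_{\rho\ne\sigma}\delta_j^\rho a_j^\rho$. The
three remaining minors with index $j$ are, to first order, independent linear
combinations of the numbers
$c_j^\rho=\delta_{j+1}^\rho/\nu_j^\rho-\delta_j^\rho$. Up to scale, these
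combinations depend only on the restrictions of the covectors to $E_j$.
Suppose that $c_i^\rho=0$ for all $i\ne j$. Going around the cycle gives
\[
\delta_{j+k}^\rho\quad=\quad c_j^\rho\cdot
\frac{\nu_j^\rho\cdots\nu_{j+k-1}^\rho}{1-\nu_1^\rho\cdots\nu_M^\rho}
\qquad\hbox{for }1\le k\le M.
\]
In particular the Jacobian is invertible. The fractions are linearly
independent functions of the $\nu_i^\rho$. A control form depends only on
$g_\sigma$, and the other sheets are generic. So for some $i$ it has non-zero
coefficients on all three $\delta_i^\rho$. This proves (b) for minors of the
second kind.

If a minor of the first kind is changed, then $b_j$ moves modulo $E_j$ in a
direction $x\notin E_j+E_{j+1}$. The value $\psi_{j1}(x)$ is a free parameter.
Varying it alters our tangent vector by a non-zero multiple of the one which
changes only $\det(b_j,b_{j+1},C_{j1})$. So (b) holds in this case as well.

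For (c) and (d) we add the constants using Lemma \ref{rado}. Any two of the
spaces $H_{jl}$ and $C_{jl}$ span $V$, because each covector has at least
$d-8\ge4$ parameters of its own. Given the sheet $\sigma$, the space $H_{jl}$
is a generic hyperplane through $a_j^\sigma$, and $C_{jl}$ is a generic
subspace of codimension two through
$a_j^\sigma-\mu_j^\sigma a_{j+1}^\sigma$. Let $Z$ consist of the members of
the family which are not constants. By Lemma \ref{contact}(b) we may assume
that $Z$ is independent. The space $\langle Z\rangle+H_{jl}$ has the expected
dimension unless $Z=\{a_j^\sigma\}$. The same holds for
$\langle Z\rangle+C_{jl}$ unless $Z=\{a_j^\sigma,a_{j+1}^\sigma\}$. In both
exceptional cases the dimension is $d-1$. This proves (c).

In (d), the set $Z$ contains some $a_j^\sigma$. Adjoin its complex conjugate,
which is generic with respect to the sheet $\sigma$. The enlarged family has
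at most $d-1$ members, and all the sums above have dimension at least $d-1$.
So it is independent, and (d) follows.
\end{proof}

It remains to fix the constants by incidences. Choose a generic rational
projective frame $e_0,e_1,\ldots,e_d$. We use coordinates in which
$e_1,\ldots,e_d$ is the standard basis and $e_0=(1,\ldots,1)$. Let $\Pi$ be
the projective plane spanned by $e_1,e_2,e_3$. The $d-2$ vectors
$e_0,e_4,\ldots,e_d$ are called \emph{outer}. For $l\in\{0,4,\ldots,d\}$, let
$F_l$ be the set of outer vectors other than $e_l$, and let $\pi_l$ be the
projection onto $\Pi$ along $F_l$. All the points $\pi_l(e_l)$ are equal to
$o=e_1+e_2+e_3$. Each constant $q$ has $d-1$ \emph{reading lines} in $\Pi$,
\[
\pi_l(q)\vee e_3\quad(l=0,4,\ldots,d)\qquad\hbox{and}\qquad\pi_0(q)\vee e_2 .
\]
They do not contain $o$. Their preimages under the respective projections are
independent hyperplanes, which intersect in $q$.

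We declare some points of $\Pi$ to be \emph{forbidden}. Let $Z$ be a family in
any sheet, not consisting only of constants, and let $F$ be a set of outer
vectors. If $|Z|+|F|=d-1$, then the span of $Z\cup F$ meets $\Pi$ in a line,
and we forbid all points of that line. If $|Z|+|F|=d-2$, then the span meets
$\Pi$ in a point. This point is not real, by Lemma \ref{switch}(d) and the
genericity of the frame. We forbid all points of the unique real line through
it. Finally we forbid the points $\pi_l(q)$. The forbidden set depends only
on $\Pi$ and the outer vectors, and not on the choice of $e_1,e_2,e_3$ in
$\Pi$. Hence any finite set of points other than $o$, whose coordinates are
given in advance, avoids it for a generic frame. This applies in particular
to $e_1,e_2,e_3$.

A \emph{formula} is a binary tree with leaves labeled $e_1$, $e_2$, $e_3$ or
$o$, in which each inner vertex is the join of two distinct points or the meet
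of two distinct lines. The inner vertices which are points are called
\emph{nodes}. Von Staudt's constructions, applied to binary expansions, give a
formula for every rational point or line. Its size is polynomial in the bit
length of the coordinates.

\begin{lemma}\label{formula}
Each reading line has a formula in which no node is forbidden and no vertex
equals one of its grandchildren. All choices can be made so that these
formulas have total size $d^{O(1)}$.
\end{lemma}

\begin{proof}
We treat lines through $e_3$. Lines through $e_2$ are symmetric. The shear
$x_3\mapsto x_3+cx_1+c^2x_2$ preserves each line through $e_3$. Before choosing
the frame, we fix an integer $Q$ and, for $c=1,\ldots,Q$, formulas for the
images of $e_1,e_2,o$ under this shear. Any node equal to $o$ is replaced by a
leaf. For a generic frame, the nodes of these formulas are not forbidden.

Now take any formula for a reading line, apply a shear, and graft the fixed
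formulas onto its leaves. Each point other than $e_3$ moves along a line
through $e_3$. Such a line is not forbidden, since $e_3$ is not. So each point
of the formula and each forbidden line or point exclude at most two values of
$c$. If $Q$ is large enough, then some $c\le Q$ works. Whenever a vertex
equals a grandchild, we replace its subtree by that of the grandchild. This
only deletes nodes.

It remains to choose $Q$ and to bound the sizes. There are $O(d^3)$ tests,
$O(d^4)$ template vectors and $O(d^6)$ constants. So the forbidden set is a
union of at most $\exp(d^{O(1)})$ lines and points. All our vectors are
obtained from $d^{O(1)}$ free parameters by a bounded number of rounds of
linear algebra. Here the successive systems for $u_1,\ldots,u_{m-2}$ count as
one round, since they share the same matrix. Hence the vectors are rational
functions whose degrees and coefficient lengths are $d^{O(1)}$. The genericity
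assumptions in Sections 5--7 say that at most $Q^{O(1)}\exp(d^{O(1)})$ non-zero
polynomials of degree $d^{O(1)}$ do not vanish. Their product is non-zero at
some integer point whose coordinates are bounded by its degree. The reading
lines, and their formulas, then have size polynomial in $d$ and $\log Q$. So
$Q=\exp(d^{O(1)})$ is large enough.
\end{proof}

We now form a $d\times n_0$-matrix, where $n_0=d^{O(1)}$. Its columns are the
frame, one column for each node of each formula, the constants, and
$b_1,\ldots,b_M$. Each sheet gives such a matrix. We keep the frame fixed,
scale one non-zero entry of every other column to $1$, and let the remaining
$(d-1)(n_0-d-1)$ entries vary. The following maximal minors are called
\emph{errors}. There are as many errors as variables, and they vanish at the
four sheets.
\begin{itemize}
\item For each node $s$, its entries $s_4,\ldots,s_d$.
\item For each node $s$ and each of its two children $s'\vee s''$, the
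\emph{planar error} $\det(s,s',s'',F_0)$. A leaf $o$ is represented by the
column $e_0$.
\item For each reading line $s\vee s'$ through $\pi_l(q)$, the minor
$\det(q,s,s',F_l)$.
\item The switch minors.
\end{itemize}
An entry $s_l$ is \emph{idle}, unless $s$ is a child of a reading line that
belongs to $\pi_l$. An idle entry occurs in no other error. All remaining
errors are \emph{active}.

\begin{prop}\label{errors}
The errors are local coordinates at each sheet. The projections $\pi_0(s)$ of
the nodes are power series over $\qq$ in the planar errors, and the constants
are power series in the active errors. Neither depends on the sheet. The
displacement $\delta$ of the template is a power series in the active errors.
For each control form $\ell$, every active error occurs in the linear term of
$\ell(\delta)$.
\end{prop}

\begin{proof}
We solve for the nodes from the leaves upwards, then for the constants, and
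then for the $b_j$ by Lemma \ref{switch}(a). This proves all but the last
claim. For the switch minors, the last claim is Lemma \ref{switch}(b).

Change one planar error to first order, keeping all other errors at zero. Its
node moves along one of its two children. The parent line differs from that
child, so it turns about its other defining point. That point differs from the
next node, so the next node moves too, along its other child. Continuing
upwards, the reading line turns about one of its children. This child is not
$\pi_l(q)$, because $\pi_l(q)$ is forbidden. An active entry $s_l$ has the same
effect, since it moves $\pi_l(s)$ towards $o$, which is not on the reading
line.

So every active error other than a switch minor moves exactly one constant
$q$, along the intersection of $d-2$ of its $d-1$ hyperplanes. For a generic
frame, this is a generic line through $q$. The constant $q$ occurs in exactly
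one switch minor, and the other columns of that minor are independent. Hence
the $b_j$ must compensate for a change in exactly one switch minor, and Lemma
\ref{switch}(b) applies again.
\end{proof}

\section{Two cones that cross}

We append $N\ge1$ groups $z^1,\ldots,z^N$ to our matrix, so that
$n=n_0+Nm^2$. Let $X$ be the variety of $d\times n$-matrices which are
normalized as above and have no vanishing maximal minor. Then $\T(X)$ is
linearly isomorphic to $\G''_{d,n}$. The \emph{cluster} of $i\in\Gamma$
consists of the columns $z_i^1,\ldots,z_i^N$ and the column of the mark
$y_{i0}$, to which we give the index $\alpha=0$.

Fix a sheet. We give the errors values in $K$ with valuation vector $\xi$,
where the active coordinates of $\xi$ are positive and the idle ones are
arbitrary. Let $\zeta$ be the smallest active coordinate. If it is attained
only once, then (\ref{zeta}) holds by Proposition \ref{errors}. We write
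$\omega_t^\alpha$ and $\theta_\alpha$ for the numbers attached to the group
$z^\alpha$, and we set $\theta_0=\infty$. The coordinates $w_I=\val p_I$ at the
errors are given by $\xi$, and those at the tests on a single group are the
$\omega_t^\alpha$. The next lemma computes all other coordinates.

\begin{lemma}\label{rest}
Suppose that each group satisfies the hypothesis of Lemma \ref{group}, that
the $\theta_\alpha$ are distinct, and that $\xi$ avoids a certain finite set
of hyperplanes. Then the remaining coordinates are as follows.
\begin{itemize}
\item[(a)] If $I$ is a test set, then $w_I=\zeta$.
\item[(b)] If $I$ arises from a test set or a switch set by replacing some
marks by other columns of their clusters, then $w_I$ is the minimum of
$\theta_\alpha/d$ over the groups which meet $I$.
\item[(c)] Otherwise
$\,w_I=P_I(\xi)+\sum\min(\theta_\alpha,\theta_\beta)/d$. The sum runs over
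the pairs of columns of $I$ which lie in a common cluster, and $P_I$ is a
continuous piecewise-linear function which does not depend on the sheet.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from (\ref{zeta}). Let $\tau_\alpha$ be as in Lemma
\ref{group}, and put $\tau_0=0$. In (b), take the group with the smallest
$\theta_\alpha$ among those which meet $I$. We must show that $\tau_\alpha$
has a non-zero coefficient in the linear term of $p_I$. For a test set this
is (\ref{partial}), since tests on a single group are excluded here. A switch
set contains only one mark $y_{i0}$, and $y_{i1}$ is not in its span by Lemma
\ref{switch}(c).

For (c), suppose that $I$ has $h$ columns in the cluster of $i$. We replace
them by their divided differences with respect to the $\tau_\alpha$. This
extracts a Vandermonde determinant, which accounts for the sum in (c). The
divided differences reduce to $y_{i0},\ldots,y_{i,h-1}$. Indeed, the vector
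$z_i^\alpha-Y_i(\tau_\alpha)$ has valuation at least $\theta_\alpha$, and it is
divided by at most $d-1$ factors of valuation at most $\theta_\alpha/d$. The
displacement of the mark has valuation at least $\zeta$, and it is divided by
at most $d-1$ factors of valuation less than $\zeta/d$. After this step, the
columns of $I$ other than nodes and frame vectors reduce to a family $Z$.

If $Z$ consists only of constants, then $p_I$ is a non-zero power series in
the active errors with coefficients polynomial in the idle ones. It does not
depend on the sheet, and we let $P_I$ be its tropicalization. Otherwise we
write each node as $s=\pi_0(s)+\sum_{l\ge4}s_le_l$ and expand the determinant.
Each term is a monomial in the entries $s_l$ times $\det(S,F,Z')$. Here $S$
consists of vectors $\pi_0(s)$ and $e_1,e_2,e_3$, the list $F$ consists of outer
vectors, and $Z'$ reduces to $Z$. We discard the terms in which $|S|>3$ or $F$
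has a repetition, since they vanish. For the other terms we claim that
\[
\val\det(S,F,Z')\quad=\quad\val\textstyle\bigwedge S.
\]
For $|S|=0$ and $|S|=3$ this follows from Lemma \ref{switch}(c) and the
genericity of the frame. For $|S|=1$ it holds because the residue of that
point is not forbidden. For $|S|=2$, the leading term of $\bigwedge S$
represents a rational line through the residue of either point. This line is
not forbidden, so it misses the non-real point in which
$\langle Z\cup F\rangle$ meets $\Pi$. The claim follows.

The number $\val\bigwedge S$ is a piecewise-linear function of the planar
coordinates of $\xi$, the same for all sheets. Distinct terms carry distinct
monomials in the $s_l$, so they have distinct valuations for general $\xi$.
We let $P_I$ be the minimum of these valuations.
\end{proof}

\noindent{\sl Proof of Theorem \ref{upper}: }
Let $x(w)$ be the list of coordinates of $w$ at the errors, and at the anchors
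and the clock of each group. Its length is
\[
L\quad=\quad(d-1)(n_0-d-1)\,+\,(4m+1)N.
\]
We shall prove that $\widetilde H_L(\G'''_{d,n};\qq)\ne0$. This group is the
Borel--Moore homology of the fan $\T(X)$ in degree $L+1$.

We first construct a cycle. Let $x$ have arbitrary idle coordinates, and let
its other coordinates be non-negative. Let $\hat\theta_\alpha$ be the minimum
of $\zeta$ and the values of the anchors and the clock of group $\alpha$. Put
\[
\nu^\alpha_B\quad=\quad\min\bigl\{\omega^\alpha_{B'},\ \omega^\alpha_{B''},\
\zeta,\ (1+1/d)\,\hat\theta_\alpha\bigr\}.
\]
For a type $\sigma\in\{1,2\}$ and $\eta\in[0,1]^N$ we define a vector
$w^\sigma(x,\eta)$. In group $\alpha$, the tests on $B$ which are free in type
$\sigma$ get the value $\eta_\alpha\nu_B^\alpha$. This determines the
$\theta_\alpha$. All remaining coordinates are defined by (\ref{tie}) and by
the formulas in Lemma \ref{rest}. The result is continuous in $(x,\eta)$.

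This vector lies in $\T(X)$. To see this, note that the value of each leader
is at most $\zeta$ and at most the values of the anchors on its strip. Increase
$\xi$ and the values of all primary tests by small generic amounts, the leaders
by less than the rest. Then Lemmas \ref{group} and \ref{rest} apply and
produce a point of $\T(X)$. Our vector is a limit of such points.

If $\eta_\alpha=1$, then $\theta_\alpha=\hat\theta_\alpha$, and the free and
tied tests on $B$ all have the value $\nu_B^\alpha$. If $\eta_\alpha=0$ or
$\hat\theta_\alpha=0$, then $\theta_\alpha=0$, and they all have the value $0$.
We conclude:
\begin{itemize}
\item If $\eta\in\{0,1\}^N$ then $w^1(x,\eta)=w^2(x,\eta)$.
\item If $\hat\theta_\alpha=0$ then $w^\sigma(x,\eta)$ does not depend on
$\eta_\alpha$.
\end{itemize}
So our vectors define a continuous map $\Psi:D\to\T(X)$, where $D$ is the
product of the following spaces. Each idle error contributes a line. Each group
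$\alpha\ge2$ contributes two copies of the orthant of its anchors and clock,
indexed by $\eta_\alpha\in\{0,1\}$ and glued along their boundaries. The last
factor comes from the orthant $O$ of the active errors and of the anchors and
clock of the first group. The pairs $(\sigma,\eta_1)$ form two intervals, which
we glue at their ends to a circle. The last factor is $O\times S^1$ with the
circle over each point of $\partial O$ collapsed. Each factor is homeomorphic
to a Euclidean space, and $D\simeq\rr^{L+1}$. The map $\Psi$ is proper, since
$x$ can be read off from its value. Hence it defines a Borel--Moore class
$\Psi_*[D]$ of degree $L+1$.

We detect this class at a single point. Choose $x_0$ positive and generic,
such that $(1+1/d)\,\omega_*^\alpha$ is smaller than $\zeta$ and than all
anchors, for every $\alpha$. Let $w_0=w^1(x_0,\mathbf 1)=w^2(x_0,\mathbf 1)$.
It has exactly one preimage in $D$. By Lemmas \ref{group} and \ref{rest}, $w_0$
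is the valuation of a matrix which reduces to any given sheet, with the groups
reducing to the marks. So the four sheets have the same matroid, whose bases
are the sets $I$ with $(w_0)_I=0$. They are its only normalized realizations.
Indeed, the vanishing of the errors determines the nodes and the constants,
Lemma \ref{switch}(a) leaves four choices for the $b_j$, and the remaining
columns are parallel to marks.

For each basis $I$, the coordinate $p_I$ therefore takes only finitely many
values on ${\rm in}_{w_0}X$. This implies $w_I=0$ for all $w$ in a small
neighborhood $U$ of $w_0$ in $\T(X)$. The other coordinates of $w$ are
positive. Hence every $w\in U$ comes from a matrix which reduces to one of the
four sheets. If $U$ is small enough, then Lemmas \ref{group} and \ref{rest}
apply to this matrix, with $\theta_\alpha=\omega_*^\alpha$. The tests which
are tied in its sheet have the value $(1+1/d)\,\omega_*^\alpha$. Define
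\[
R_\sigma(w)\quad=\quad\sum_{\alpha}\ \sum_{t\ \text{free in type}\ \sigma}
\bigl|\,\omega_t^\alpha-(1+1/d)\,\omega_*^\alpha\,\bigr|.
\]
We have shown that $R_1$ or $R_2$ vanishes at each point of $U$. If both
vanish, then $w$ is determined by $x(w)$. So $w_0$ is the only point of $U$
which is sent to $(x_0,0)$ by the continuous map
\[
\Phi\,:\,U\to\rr^{L+1},\qquad w\mapsto\bigl(x(w),\,R_1(w)-R_2(w)\bigr).
\]
Near the preimage of $w_0$, the composition $\Phi\circ\Psi$ is
$(x,\pm c\,(1-\eta_1)\,\omega_*^1)$, where $c>0$ is a constant and the sign is
given by the type. This is a local homeomorphism. Hence the image of
$\Psi_*[D]$ in $H_{L+1}(U,U\setminus w_0;\qq)$ is mapped by $\Phi$ to a
generator of the local homology of $\rr^{L+1}$. We conclude that
$\Psi_*[D]\ne0$.

Finally, let $n$ be arbitrary. If $n<n_0+m^2$, then the theorem follows from
$h_\qq(a,b)\le ab$. Otherwise take $N=\lfloor(n-n_0)/m^2\rfloor$. By
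Proposition \ref{blocks} and (\ref{shift}), each of the fewer than $m^2$
missing columns raises our bound on the degree by at most $d-1$. Since
$m\ge(d-2)/2$, we have $(4m+1)/m^2\le8/(d-3)$. So there is rational homology in
a degree at most $8n/(d-3)+d^{O(1)}$. \qed

\medskip

The two bounds reflect the same combinatorics. In Section 4, a sphere was
contracted by merging two elements which its witnesses fail to separate. The
cycle above is governed by the rows and columns of a grid, and these separate
$m^2$ elements using only $2m$ sets. Our construction uses two anchors for
each strip, and its strips have size about $d/2$ rather than $d$. These two
losses make up the factor of four between the bounds in Corollary~\ref{rate}.

\end{document}
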